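# Symplectic reduction of spectral quasi-morphisms: Borman's two questions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borman showed that a quasi-morphism on the universal cover of the Hamiltonian group of a polarized symplectic manifold reduces to the divisor, provided it does not see the skeleton. For monotone manifolds we determine exactly which Entov–Polterovich quasi-morphisms satisfy this hypothesis, and we prove that their reductions are always Entov–Polterovich quasi-morphisms. This removes the Lagrangian torus hypothesis from a theorem of Kawamoto. We also show that reduction does not preserve descent to the Hamiltonian group, which answers Borman's other question.

## 1. Introduction

Let $(M^{2n},\omega)$, $n\ge2$, be a closed connected integral symplectic manifold, and let $\Sigma$ be a connected symplectic hypersurface Poincaré dual to $[\omega]$. We call $(M,\Sigma)$ a *polarization* if the complement of a compact set $\Delta$, the skeleton, is the standard open unit disc bundle $\pi:M\setminus\Delta\to\Sigma$. Thus
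$$\omega=\pi^*\omega_\Sigma+d(\rho\alpha),\qquad d\alpha=-\pi^*\omega_\Sigma,$$
where $\rho$ is the squared radius and $\alpha$ is a connection form of fibre period $1$. We set $\rho=1$ on $\Delta$. Kähler polarizations and symplectic hyperplane sections have this form [Bi, BK].

A *field idempotent* is the unit $e$ of a field summand of the degree zero part of small quantum cohomology over $\mathbb C$. Its spectral invariants $c(e,\cdot)$ define
$$\zeta_e(H)=\lim_{N\to\infty}\frac{c(e,H^{\#N})}{N},\qquad \mu_e(\phi_H)=\int_0^1\!\!\int_MH\,\omega^n\,d\tau-\operatorname{Vol}(M)\,\zeta_e(H).$$
Then $\mu_e$ is a homogeneous quasi-morphism on $\widetilde{\mathrm{Ham}}(M)$, and $\zeta_e$ restricts to a symplectic quasi-state on $C^\infty(M)$ [EP1, EP2].

### Known results

Suppose that

**(B)** $\mu_e$ is the Calabi homomorphism on Hamiltonians supported in some neighbourhood of $\Delta$.

Let $\theta(\rho)$ be $1-\rho$, cut off to zero sufficiently close to $\Delta$. The main theorem of Borman [B1] shows that
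$$\bar\mu_e(\phi_F)=\zeta_e(\theta)^{-1}\,\mu_e(\phi_{\theta\,\pi^*F}),\qquad F\text{ normalized},\tag{1}$$
is a stable homogeneous Calabi quasi-morphism on $\widetilde{\mathrm{Ham}}(\Sigma)$. An analogue for torus quotients is proved in [B2]. The paper [B1] ends with two questions.

1. If a quasi-morphism descends to $\mathrm{Ham}(M)$, does its reduction descend to $\mathrm{Ham}(\Sigma)$?
2. Is $\bar\mu_e=\mu_{\bar e}$ for some idempotent $\bar e\in QH(\Sigma)$?

The best result I know on Question 2 is due to Kawamoto [Ka]. He assumes that $M$ is monotone and that $\Sigma$ contains a monotone Lagrangian torus such that the superpotentials of the torus and of its lift to $M$ have nondegenerate critical points. He then obtains a positive answer for an idempotent $e$ supplied by these tori. I know of no previous answer to Question 1.

Borman–Sheridan–Varolgunes [BSV] and Jo–Kang [JK] study the rigidity of the skeleton and of the level sets of $\rho$. In particular, [JK] computes the relative symplectic cohomology of these level sets additively in terms of $QH(\Sigma)$.

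### New results

**Theorem A.** *Let $(M,\Sigma)$ be a polarization with $[\omega]=\kappa c_1$ on $\pi_2(M)$, where $\kappa>0$. Let $e$ be any field idempotent of $M$. The following are equivalent.*

*(a) Hypothesis* (B) *holds.*

*(b) $\kappa<1$ and $[\omega]*e\ne0$.*

*(c) $\kappa<1$ and $Z=\{\rho=\kappa\}$ is superheavy, that is, $\min_ZH\le\zeta_e(H)\le\max_ZH$ for all $H\in C^\infty(M)$.*

*If they hold, then $QH(\Sigma)$ has a field idempotent $\bar e$ with*
$$\bar\mu_e=\mu_{\bar e}.$$
*Moreover, there is a constant $K_0$ such that*
$$\bigl|c(e,\widetilde F)-(1-\kappa)\,c(\bar e,F)\bigr|\le K_0\tag{2}$$
*for all Hamiltonians $F$ on $\Sigma$ and $\widetilde F$ on $M$ with $\widetilde F|_Z=(1-\kappa)\,\pi^*F$.*

This answers Question 2 for every monotone polarization and every field idempotent whose reduction is defined. Nothing is assumed about Lagrangian submanifolds of $\Sigma$, its minimal Chern number, or its quantum cohomology. The existence of a field summand in $QH(\Sigma)$ is part of the conclusion.

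Condition (b) is easy to check. If $\kappa<1$ and $QH(M)$ is semisimple, it holds for some $e$. So the theorem applies, for example, to every smooth Fano hypersurface in a complex Grassmannian.

**Theorem B.** *Let $M=\mathbb{CP}^2\times\mathbb{CP}^1$, with lines of area $1$ in both factors, and let $\Sigma=\{z_0w_0+z_1w_1=0\}$. The spectral quasi-morphism of $M$ descends to $\mathrm{Ham}(M)$. Its reduction takes the value $1/6$ on a Hamiltonian loop of $\Sigma$. Hence the answer to Question 1 is no.*

Question 2 for non-monotone polarizations is not settled here.

To prove Theorem A we regard $Z$ as a Lagrangian correspondence between $M$ and $\Sigma$, and twist its Floer cohomology by a variable $w$ that records winding around the fibres. Computed from the side of $M$, the $e$-component of this group has rank one (§4). Computed from the side of $\Sigma$, the group is the cone of multiplication by one element (§5). Comparing the two computations produces the field summand (§6).

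## 2. Conventions

In §§2–6, $M$ is as in Theorem A. Let $\Lambda=\mathbb C[t^{\pm1}]$ with $\deg t=2$, and weight a sphere $A$ by $t^{c_1(A)}$. Morse and Floer complexes use downward flows and are graded by codimension. Thus the unit has degree $0$, and differentials raise degree and lower action. The action of a capped orbit is $\int H\,d\tau$ minus the area of the capping, and $t$ lowers action by $\kappa$. Hamiltonians are $1$-periodic in the time $\tau$, which can be arranged by reparametrization.

A field idempotent is a nonzero idempotent $e$ with $e*QH^0(M)=\mathbb Ce$. This gives the same quasi-morphisms as the Novikov ring of [B1, EP2]. Indeed, a field idempotent there is the sum of a Galois orbit of ours. The Galois group multiplies $t$ by roots of unity, so it preserves spectral invariants.

Put $\bar H(\tau,x)=-H(-\tau,x)$. We use the following standard facts [EP1, EP2].

**(S1)** The invariant $c(a,\cdot)$ is monotone and continuous. It satisfies $c(ta,H)=c(a,H)-\kappa$ and $c(a*b,H\#G)\le c(a,H)+c(b,G)$. For $a\in H^*(M)$ and $C^2$-small autonomous $H$, it is the classical min-max value.

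**(S2)** For a field idempotent $e$ we have $c(e,H)\ge\zeta_e(H)$, and $c(e,H)+c(e,\bar H)$ is bounded above independently of $H$.

Let $H=h(\rho)$ with $h$ constant near $1$. A $1$-periodic orbit off $\Sigma$ lies on a level where $h'(\rho)=j\in\mathbb Z$, and it winds $j$ times around a fibre. Constant orbits near $\Delta$ have $j=0$. Cap the orbit inside its fibre, or trivially if it is constant, and multiply by $t^{l-j}$. We say that the resulting generator has *label* $(j,l)$. Its action is
$$h(\rho)-j(\rho-\kappa)-\kappa l.\tag{3}$$
The linearized flow is a $j$-fold rotation composed with a unipotent shear. So the mean index of this generator is $2l$, up to the sign convention. Spectral invariants are actions of capped orbits, and the Conley–Zehnder index differs from the mean index by at most $n$. This gives the following.

**(S3)** If $a\neq0$ has degree $d$, then $c(a,H)$ either lies in $h(0)+\kappa\mathbb Z$ and is carried by a point of $\Sigma$, or has the form (3) with $0\le d-2l\le2n$. If $h$ is constant near $0$, the second alternative always holds. If $a\in H^*(M)$, only genuine cappings occur, so a constant orbit has $l\in c_1(\pi_2(M))$.

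## 3. Radial Hamiltonians

Functions of $\rho$ Poisson commute. Hence there is a probability measure $m$ on $[0,1]$ with $\zeta_e(h(\rho))=\int h\,dm$. It vanishes near $0$, because $\Sigma$ has a neighbourhood on which $\mu_e$ is the Calabi homomorphism [B1, §2.1].

The next lemma is a quasi-state counterpart of vanishing results in [BSV, JK]. We give a direct proof.

**Lemma 1.** *The measure $m$ is supported in $\{\kappa,1\}\cap[0,1]$.*

*Proof.* Let $h\ge0$ be a bump function supported on an interval in $(0,1)$, with finitely many inflection points inside that interval. Put
$$h_\lambda(\rho)=\lambda\,h\bigl(\kappa+(\rho-\kappa)/\lambda\bigr).$$
Let $\lambda>0$ range over an interval containing $1$ on which the support stays in $(0,1)$.

For each $N$, the set $S_N$ of values $Nh(\rho)-j(\rho-\kappa)$ at points with $Nh'(\rho)=j\in\mathbb Z$ is finite. By (S3), the graph of the continuous function $c_N(\lambda)=c(e,Nh_\lambda(\rho))$ lies in the finitely many lines $\lambda s-\kappa l$ with $s\in S_N$ and $|l|\le n$. Therefore
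$$|c_N(\lambda)/\lambda-c_N(1)|\le\kappa n\,|1/\lambda-1|.$$
Dividing by $N$ and letting $N\to\infty$ gives
$$\int h\,dm=\int h\bigl(\kappa+(\rho-\kappa)/\lambda\bigr)\,dm(\rho).$$

If $h$ is a narrow bump at a point below $\kappa$, increase $\lambda$ until its support lies in the region near $0$ where $m$ vanishes. If $h$ is supported in $(\kappa,1)$, let $\lambda\to0$ and use dominated convergence. In both cases $\int h\,dm=0$. ∎

If $\kappa<1$ and $m=\delta_\kappa$, then $Z$ is superheavy. Indeed, any $H$ lies between two functions of $\rho$ whose values at $\kappa$ are arbitrarily close to $\min_ZH$ and $\max_ZH$.

Hypothesis (B) gives $m(\{1\})=0$, so Lemma 1 proves **(a)⇒(c)**. Conversely, (c) and monotonicity give $\zeta_e(H)=0$ for every time-dependent $H$ supported off $Z$. So **(c)⇒(a)**.

**Proof of (b)⇒(c).** Choose $h$ with $0<h'<1$ on $[0,\rho_1)$ and $h=0$ on $[\rho_1,1]$. Put $H=h(\rho)\le0$. For $0<s\le1$, the only $1$-periodic orbits of $sH$ are the points of $\Sigma$ and of $\{\rho\ge\rho_1\}$.

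The function $s\mapsto c([\omega],sH)$ is nonincreasing. It equals $sh(0)$ for small $s$, because $[\omega]$ is dual to the minimum set $\Sigma$. So it is negative on $(0,1]$.

Suppose it were carried by a point of $\{\rho\ge\rho_1\}$. By (S3) it would equal $-\kappa l$, where $l\le1$ and $l=c_1(A)$ for some sphere $A$. Negativity forces $l=1$. Then $\omega(A)=\kappa\notin\mathbb Z$, which is impossible. Thus $c([\omega],sH)\in sh(0)+\kappa\mathbb Z$, and by continuity $c([\omega],H)=h(0)$.

By (b), $[\omega]*e$ is a nonzero multiple of $te$. Hence
$$c(e,NH)-N\kappa=c(e*[\omega]^{*N},NH)\le c(e,0)+Nh(0).$$
So $\int h\,dm\le\kappa+h(0)$. Letting $h$ tend uniformly to $\rho-1$ gives $\int\rho\,dm\le\kappa$. By Lemma 1, $m=\delta_\kappa$. ∎

## 4. The Lagrangian correspondence

Assume $\kappa<1$. Put $p=\rho-\kappa$ and $\sigma=(1-\kappa)\omega_\Sigma$, so that $\omega=\pi^*\sigma+d(p\alpha)$ near $Z$. Let
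$$\Sigma^-=(\Sigma,-\sigma),\qquad X=M\times\Sigma^-,\qquad L=\{(z,\pi(z)):z\in Z\}.$$
Then $L$ is Lagrangian. For a disc $\beta=(u,v)$ with boundary on $L$, define the homotopy invariant
$$\nu(\beta)=\int_{\partial u}\alpha+\int v^*\omega_\Sigma.$$

Contract $v$ and lift the contraction to $\partial u$. This shows that $\beta$ is homologous to $A+jD$, where $A\in\pi_2(M)$ and $D$ is a fibre disc of $\{\rho\le\kappa\}$. This class has area $\kappa(c_1(A)+j)$, Maslov index $2(c_1(A)+j)$, and $\nu=j$. So $L$ is monotone and $\nu$ is integer valued. For a sphere $B$ in $\Sigma^-$ we get
$$\nu(B)=r\,c_1(B),\qquad r=-\kappa/(1-\kappa).\tag{4}$$
Since $TL\cong\pi^*T\Sigma\oplus\mathbb R$, the manifold $L$ is oriented and relatively spin with background class $w_2(\Sigma)$.

Let $R^+=\mathbb C[w^{\pm1}][t]$ and $R=R^+[t^{-1}]$, with $\deg w=0$. Weight a disc $\beta$ of Maslov index $2l$ by $t^lw^{\nu(\beta)}$. Spheres in $M$ keep their usual weight. Including the background sign, a sphere $B$ in $\Sigma^-$ has weight $(-t)^{c_1(B)}w^{\nu(B)}$. Let $Q=H^*(\Sigma)\otimes R$ be the quantum ring of $\Sigma^-$ with these weights.

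We use two standard constructions of monotone Floer theory. For signs and twisted coefficients see [BC2, Za].

**(L1) The pearl complex** [BC1]. The pearl complex $C$ of $L$ is a deformation over $R$ of its Morse complex. It carries an action $\circledast$ of the Morse complex of $X$, associative up to a chain homotopy. The differential, the action and the homotopy are defined over $R^+$. Modulo $t$ they count ordinary Morse trajectories and trees. The cohomology $P=H(C)$ has a unit $1_L$ and is a module over $QH(M)\otimes_\Lambda Q$. We filter $C$ by giving a generator times $t^lw^j$ the action $-\kappa l$.

**(L2) The closed–open map** [Al, BC1, LZ]. For a Hamiltonian $G$ on $X$, count Floer half-cylinders $y:(-\infty,0]\times S^1\to X$ with boundary on $L$, followed by pearl trajectories starting at $y(0,0)$. This gives a chain map $CF(G)\to C$ which induces $a\mapsto a\cdot1_L$. If $y$ starts at the capped orbit $x$, and $\beta$ is the resulting disc, its energy is
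$$E(y)=\mathcal A_G(x)+\operatorname{area}(\beta)-\int_0^1G(\tau,y(0,\tau))\,d\tau.\tag{5}$$
So the map preserves the filtrations when $G\ge0$ on $L$. Among such Hamiltonians it commutes, up to filtered homotopy, with monotone continuation maps and with the quantum module actions.

For $H$ on $M$, write $CO_H:CF(H)\to C$ for this map with $G=H\oplus0$ and with no constraint on the asymptotic point in $\Sigma$.

**Lemma 2.** *The class $[\omega]\in QH(M)$ satisfies $[\omega]\cdot1_L=\pm tw\,1_L$.*

*Proof.* The dual cycle $Y=\Sigma\times\Sigma$ misses $L$. By the argument of Auroux, Kontsevich and Seidel [Au, §6], $[\omega]\cdot1_L$ is a multiple of $1_L$. The coefficient counts Maslov $2$ discs through a generic point of $L$, weighted by $(\beta\cdot Y)\,tw^{\nu(\beta)}$.

Use a split almost complex structure for which $\pi$ is holomorphic and the fibres are standard on a neighbourhood of $\{\rho\le\kappa\}$. Suppose that such a disc $(u,v)$ meets $Y$. Its intersection number $i$ with $Y$ is then positive, and Stokes' theorem gives
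$$\int_{u^{-1}\{\rho<\kappa\}}u^*\omega=\kappa i+\int_{u^{-1}\{\rho<\kappa\}}u^*\pi^*\sigma\ \ge\ \kappa i.$$
The total area of $(u,v)$ is $\kappa$. So $i=1$, $v$ is constant, and $u$ is a fibre disc.

There is one such disc through each point of $L$. It is regular, because its linearized problem is an extension of a trivial problem with constant boundary condition by a rank one problem of Maslov index $2$. ∎

Consider Hamiltonians on $M$ that are positive on $S^1\times Z$. They form a directed system, with continuation maps from larger to smaller Hamiltonians. For an interval $I$, let $HF^I(H)$ and $C^I$ denote Floer homology and the pearl complex in the action window $I$. All finite endpoints of windows are taken outside $\kappa\mathbb Z$.

**Proposition 3.** *For $I=[a,b)$ with $-\infty<a<b\le\infty$, the maps $CO_H$ induce an isomorphism*
$$\varinjlim_H HF^I(H)\longrightarrow H(C^I).$$

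*Proof.* Direct limits are exact and commute with one another. By the five lemma, it suffices to treat windows of length less than some fixed $\hbar\in(0,\kappa)$.

*Step 1: a cofinal family.* Fix $\delta$ with $0<\kappa-\delta<\kappa+\delta<1$, and let $U=\{|p|<\delta\}$. Call $H=h(p)$ *admissible* if:

- $h(0)>0$;
- $H$ is a constant $-A$ outside $\{|p|<\delta/2\}$, and $-A+\kappa\mathbb Z$ misses $\bar I$;
- every orbit with action in $\bar I$ has action in the interior of $I$ and lies on a level with $h''\ne0$.

Admissible Hamiltonians are cofinal. Their orbits with action in $I$ form Morse–Bott families diffeomorphic to $Z$, so we compute with cascades [Fr, BO]. We use monotone homotopies through functions of $p$ that are constant outside $\{|p|<\delta/2\}$. All almost complex structures are taken in a small fixed neighbourhood of a split structure as in Lemma 2.

*Step 2: labels are preserved.* Every cylinder or half-cylinder that contributes in the window has energy $E<\hbar$. It is pseudoholomorphic over $\{\delta/2\le|p|\le\delta\}$. By the monotonicity lemma, we can choose $\hbar$ independently of $H$ so that its $M$-component $u$ stays in $U$.

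Since $d\pi(X_H)=0$, we have
$$\Bigl|\int u^*\pi^*\omega_\Sigma\Bigr|=\Bigl|\int\omega_\Sigma\bigl(d\pi\,\partial_su,\ d\pi(\partial_\tau u-X_H)\bigr)\,ds\,d\tau\Bigr|\le K_1E,$$
with $K_1$ independent of $H$. The same bound holds for $\int v^*\omega_\Sigma$ when $v$ is the $\Sigma$-component of a half-cylinder. Require $2K_1\hbar<1$.

For a cylinder, the winding numbers of the two ends differ by $\int u^*d\alpha$. This integer has absolute value less than $1$, so both ends have the same winding number $j$. Since $\omega=d((\rho-1)\alpha)$ on $U$, the area of the cylinder is $j(\rho_+-\rho_-)$, where $\rho_\pm$ are the levels of its ends. It therefore carries the fibre capping to a capping equivalent to the fibre capping. So differentials and continuation maps preserve labels.

For a half-cylinder starting at an orbit of winding number $j$ with its fibre capping, put $\eta=\int v^*\omega_\Sigma-\int u^*\pi^*\omega_\Sigma$. By Stokes' theorem, the resulting disc satisfies
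$$\nu(\beta)=j+\eta,\qquad\operatorname{area}(\beta)=\kappa j-(1-\kappa)\eta.$$
Since $\eta$ is an integer with $|\eta|<1$, it is zero. No nonconstant pearls contribute, because $\hbar<\kappa$. Thus $CO_H$ maps the summand with label $(j,l)$ to the summand of $C^I$ with coefficient $t^lw^j$. The latter is the Morse complex of $L$ if $-\kappa l\in I$, and is zero otherwise.

*Step 3: one label at a time.* Fix $(j,l)$. Consider admissible $h$ such that
$$h(p)=\varepsilon+jp-\lambda p^2/2$$
where this expression is at least $1-A$, and $h\le1-A$ elsewhere. Taking $\varepsilon>0$ small, $A$ large, and then $\lambda$ large gives a cofinal family.

On the quadratic part, the orbits of winding number $j$ lie exactly on $Z$. With label $(j,l)$ they have action $\varepsilon-\kappa l$. All other generators with this label have action at most $1-A+|j|\delta-\kappa l$, which is below $I$. So if $-\kappa l\notin I$, both summands vanish.

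If $-\kappa l\in I$, the Floer summand is a Morse complex of the orbit manifold $Z$. By (5), the relevant half-cylinders have zero energy. They are the stationary maps $(x(\tau),\pi(x(0)))$. Their moduli space is $Z$, and both evaluation maps are the identity.

It remains to check that these solutions are regular. Since regularity is open, we may use the split, circle-invariant structure. In the frame rotating $j$ times with the circle action, the linearized problem has constant coefficients and splits into a horizontal and a vertical part.

The horizontal part is $\bar\partial$ on a disc, with values in $T\Sigma\oplus T\Sigma^-$ and with the constant diagonal as boundary condition. It is surjective, and its kernel consists of the constants.

With fibre angle $\varphi$, and after rescaling, the vertical part is
$$\partial_sp=\lambda p+\partial_\tau\varphi,\qquad\partial_s\varphi=-\partial_\tau p,\qquad p(0,\cdot)=0.$$
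In the zero Fourier mode, the solutions of the differential equations are $(p_0e^{\lambda s},\varphi_0)$, and all of them converge as $s\to-\infty$. In a mode $e^{ik\tau}$ with $k\neq0$, the system has matrix $\begin{pmatrix}\lambda&ik\\-ik&0\end{pmatrix}$. This matrix has exactly one positive eigenvalue, and the corresponding eigenvector has $p\ne0$. So in every mode the boundary value of $p$ can be prescribed freely. The operator is therefore surjective, and its kernel consists of the constants $\varphi_0$.

Now use the same Morse data on $Z$ and on $L$. The chain map sends each critical point to plus or minus itself, so it is an isomorphism. ∎

The next proof uses two known ideas: the link between heaviness and direct limits of Floer homology [MSV], and the boundary depth argument of Kislev–Shelukhin [KS].

**Proposition 4.** *If (c) holds, then $e\cdot1_L\ne0$ and $e\cdot P^0=\mathbb C\,(e\cdot1_L)$.*

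*Proof.* Let $a<0$. The subcomplex $C^{<a}$ lies in degrees at least $2$, so $P^0=H^0(C^{[a,\infty)})$.

If $H>0$ on $S^1\times Z$, then $c(e,H)\ge\zeta_e(H)\ge0$ by (c) and monotonicity. So the image of $e$ in $HF^{[a,\infty)}(H)$ is nonzero for every such $H$, and hence it is nonzero in the limit. Proposition 3 gives $e\cdot1_L\neq0$.

Choose $K$ larger than $\kappa n$ and larger than the bound in (S2). Multiplication by $e$ raises action by less than $K$. We claim that
$$z\in\ker\bigl(HF^{<a}(H)\to HF(H)\bigr)\quad\Longrightarrow\quad e*z=0\ \text{ in }HF^{<a+K}(H).\tag{6}$$

To see this, represent $e$ by classes $x\in HF^{<b}(H)$ and $x'\in HF^{<b'}(\bar H)$ with $b+b'<K$. The sublevel groups of the zero Hamiltonian inject into $QH(M)$. In those groups we therefore have $z*x'=0$ and $x'*x=e$. Associativity gives $z*e=(z*x')*x=0$, which proves (6).

Now take $a<-K$ and $y\in e\cdot P^0$. By Proposition 3, $y$ comes from some $\tilde y\in HF^{[a,\infty)}(H)$. Apply (6) to the image of $\tilde y$ under the connecting map. It shows that $e*\tilde y\in HF^{[a+K,\infty)}(H)$ lifts to a class $g\in QH^0(M)$. Hence $y=e\cdot y=g\cdot1_L$. Applying $e$ once more gives $y=(e*g)\cdot1_L\in\mathbb C\,(e\cdot1_L)$. ∎

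Under (c), Lemma 2 and Proposition 4 give $([\omega]*e)\cdot1_L=\pm tw\,(e\cdot1_L)\ne0$. This proves **(c)⇒(b)**, so the three conditions of Theorem A are equivalent.

## 5. A twisted Gysin sequence

The following is a version of Perutz's symplectic Gysin sequence [Pe] that includes the variable $w$. We adapt his use of a global angular chain to the pearl complex.

**Proposition 5.** *There are an element $f\in Q^2$ and an exact sequence of $\mathbb C[w^{\pm1}]$-modules*
$$Q^{-2}\xrightarrow{\ *f\ }Q^0\xrightarrow{\ q\,\mapsto\,q\cdot1_L\ }P^0\longrightarrow Q^{-1}.$$

*Proof.* Work over $R^+$. A subscript $0$ denotes reduction modulo $t$.

*Morse data.* Choose a Morse–Smale field $V$ on $\Sigma$ with a single maximum $1$. As in [BK], lift it to a Morse–Smale gradient-like field on $L$ that projects to $V$. Over each zero $x$ of $V$ the lift has two zeros $x'$ and $x''$, of degrees $|x|$ and $|x|+1$. The cycle $1'$ represents $1_L$.

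The generators $x'$ span a subcomplex $C'\subset C_0$. Both $C'$ and $C''=C_0/C'$ are copies of the Morse complex of $V$, the second shifted by one. This is the Morse model of the classical Gysin sequence.

Let $D_1,D_2,D_3$ be Morse complexes of $\Sigma$ over $R^+$ for further generic data, each with a single maximum. They act on $C$ through product Morse data on $X$, using the maximum on the factor $M$. All classical trajectories then project to trajectories in $\Sigma$. This has two consequences for a generator $a$ of $D_i$.

(i) We have $a\circledast_0C'\subset C'$. A contribution from $x'$ to $y''$ would project to a point of $W^u(x)\cap W^u(a)\cap W^s(y)$, which has dimension $-1$.

(ii) The maps $a\mapsto a\circledast_01'\in C'$ and $a\mapsto a\circledast_01''\in C''$ are quasi-isomorphisms. Indeed, $W^s(y')$ is a section over $W^s(y)$, and $W^u(1'')$ is a section over the open cell $W^u(1)$. So, up to the grading signs, both maps count $W^u(a)\cap W^s(y)$. This is the usual comparison map between Morse complexes.

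*The angular chain.* The element $d_01''$ is a cycle in $C'$. By (ii), there are a cycle $b\in (D_2)_0$ of degree $2$ and a chain $\xi\in C'$ of degree $1$ such that $\psi=1''+\xi$ satisfies $d_0\psi=b\circledast_01'$.

The difference $d\psi-b\circledast1'$ has degree $2$ and is divisible by $t$. So it equals $t\,g(w)\,1'$ for a Laurent polynomial $g$. Setting $f=b+t\,g(w)\,1$, we get
$$d\psi=f\circledast1'.$$

*The cone.* The associativity homotopy gives a map $k:D_1\to C$ of degree $1$ with
$$dk(a)+k(da)=(a*f)\circledast1'-a\circledast(f\circledast1'),$$
where $a*f\in D_3$. We include in $k$ the homotopy that compares the product on $X$ with the product on $\Sigma^-$. That term is divisible by $t$.

We claim that $k_0$ takes values in $C'$. It counts Morse trees with inputs $a,b,1'$ and one internal edge of variable length. An output $y''$ would have $|y|=|a|$. The projected trees in $\Sigma$ form a space of dimension $|y|-|a|-2+1=-1$, so there are none.

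Put $\Psi(a)=(-1)^{|a|}a\circledast\psi+k(a)$. Then $d\Psi(a)+\Psi(da)=(a*f)\circledast1'$. Hence
$$\operatorname{Cone}(*f:D_1\to D_3)\longrightarrow C,\qquad(a_3,a)\longmapsto a_3\circledast1'+\Psi(a)$$
is a chain map.

Modulo $t$, this map sends $D_3$ to $C'$ by the first map in (ii). By (i) and the claim about $k_0$, it induces the second map in (ii) on the quotients, up to sign. So it is a quasi-isomorphism modulo $t$.

Multiplication by $t$ is therefore bijective on the cohomology of its mapping cone. That cohomology is bounded below in degree, so it vanishes. Inverting $t$ and taking the long exact sequence proves the proposition. ∎

## 6. End of the proof of Theorem A

Assume the equivalent conditions (a)–(c), and write $y=e\cdot1_L$.

**The field summand.** The actions of $QH(M)$ and $Q^0$ on $P$ commute. By Proposition 4, the commutative ring $Q^0$ acts on the line $\mathbb Cy$ through a character $\chi$. Put $\mathfrak n=\ker\chi$ and $w_0=\chi(w)\in\mathbb C^*$.

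The class $y$ is killed by $w-w_0$, whereas $Q^{-1}$ is free over $\mathbb C[w^{\pm1}]$. By Proposition 5, $y=q\cdot1_L$ for some $q\in Q^0$. Applying $e$ gives $\chi(q)=1$.

For $a\in\mathfrak n$ we have $aq\cdot1_L=a\cdot y=0$, so $aq$ lies in the ideal generated by $t^{-1}f$. Also $t^{-1}f\in\mathfrak n$, because $f\cdot1_L=0$. Since $q$ is a unit in the localization $Q^0_{\mathfrak n}$, *the maximal ideal of $Q^0_{\mathfrak n}$ is principal.*

Choose a branch of $w^r$ near $w_0$. By (4), a sphere $B$ has weight $(-tw^r)^{c_1(B)}$ in $Q$. Rescaling $t$ by $-w^r$ therefore gives a ring isomorphism
$$Q^0\otimes_{\mathbb C[w^{\pm1}]}\mathbb C[[w-w_0]]\ \cong\ QH^0(\Sigma^-)[[w-w_0]].$$
So the completion of $Q^0_{\mathfrak n}$ is $\mathcal B[[w-w_0]]$, where $(\mathcal B,\mathfrak b)$ is a local factor of the finite-dimensional algebra $QH^0(\Sigma^-)$.

The cotangent space of this completion is $\mathfrak b/\mathfrak b^2\oplus\mathbb C\,(w-w_0)$. It has dimension at most one, because the maximal ideal is principal. Hence $\mathfrak b=0$ and $\mathcal B=\mathbb C$. The unit $\bar e$ of $\mathcal B$ is a field idempotent, and $\chi(\bar e)=1$.

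Reversing the time $\tau$ and the almost complex structure identifies the filtered Floer theory of $(\Sigma,-\sigma,G(\tau))$ with that of $(\Sigma,\sigma,G(-\tau))$. It also identifies the quantum rings, up to $t\mapsto-t$. Rescaling $t$ by a nonzero complex number does not change filtrations. We may thus regard $\bar e$ as a field idempotent of $(\Sigma,\omega_\Sigma)$, and
$$c_{\Sigma^-}\bigl(\bar e,-(1-\kappa)F\bigr)=(1-\kappa)\,c(\bar e,\bar F).\tag{7}$$

**Comparison of spectral invariants.** Specialize to $w=w_0$. The group $P/(w-w_0)P$ injects into $H(C/(w-w_0)C)$, and $\mathbb Cy$ is a direct summand of $P^0$ killed by $w-w_0$. Since $\chi(\bar e)=1$, the class $(e\otimes\bar e)\cdot1_L$ is nonzero in $H^0(C/(w-w_0)C)$. Its filtration level $\ell$ is finite, because this complex is finite-dimensional in each degree.

Let $F$ and $\widetilde F$ be as in the theorem. The Hamiltonian $G=\widetilde F\oplus(-(1-\kappa)F)$ vanishes on $L$. By (L2) and continuity, $c(e\otimes\bar e,G)\ge\ell$.

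The Floer complex of a split Hamiltonian is a tensor product. So $c(e\otimes\bar e,G)$ is at most the sum of the spectral invariants of the two factors. With (7), this gives
$$c(e,\widetilde F)+(1-\kappa)\,c(\bar e,\bar F)\ge\ell.$$
The same argument for the reversed Hamiltonians gives
$$c\bigl(e,\overline{\widetilde F}\bigr)+(1-\kappa)\,c(\bar e,F)\ge\ell.$$
Apply (S2) for $\bar e$ to the first inequality and (S2) for $e$ to the second. This yields the two bounds in (2).

Applying (2) to iterates gives $\zeta_e(\widetilde F)=(1-\kappa)\zeta_{\bar e}(F)$. Now take $F$ normalized and $\widetilde F=\theta\,\pi^*F$, which is also normalized. We have $\zeta_e(\theta)=\theta(\kappa)=1-\kappa$ and $\operatorname{Vol}(M)=\operatorname{Vol}(\Sigma)$. So (1) becomes
$$\bar\mu_e(\phi_F)=-\operatorname{Vol}(\Sigma)\,\zeta_{\bar e}(F)=\mu_{\bar e}(\phi_F).\qquad∎$$

## 7. Proof of Theorem B

Now let $M=\mathbb{CP}^2\times\mathbb{CP}^1$, with hyperplane classes $x,y$ and $[\omega]=x+y$. Let $T$ be the Novikov variable recording area. The algebra $QH_{6}(M)$ of [B1, EP2] is
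$$\mathbb C((T))[x,y]/(x^3-T,\ y^2-T)\cong\mathbb C((T^{1/6})).$$
This is a field, so its unit defines a spectral quasi-morphism $\mu$. The polarization is subcritical, so the reduction $\bar\mu$ is defined [B1, §2.2].

### The quasi-morphism $\mu$ descends

Let $\gamma$ be a Hamiltonian loop and $E\to S^2$ the associated fibration. Let $\epsilon\in H^2(E)$ be the pullback of the generator of $H^2(S^2)$. Let $u$ be the coupling class, that is, the extension of $[\omega]$ with $u^4=0$.

The Seidel operator $S$ is given by two-point invariants of section classes $A$, weighted by $T^{u(A)}$. It is multiplication by an invertible element [M1]. Up to a nonzero constant, $\mu(\gamma)$ is the asymptotic growth rate of the valuation of the powers of this element [EP1, M2]. The element is a real power of $T$ times an element of the above field of degree $6$. So the growth rate is $\frac16\operatorname{val}\det S$, and it suffices to prove that $\operatorname{val}\det S=0$.

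*Step 1: the cohomology ring of $E$.* By Leray–Hirsch, $H^*(E;\mathbb R)$ is generated by $\epsilon$ and by lifts of $x$ and $y$. After adding multiples of $\epsilon$ to the lifts, the relations take the form
$$\epsilon^2=0,\qquad y^2=a\,\epsilon x,\qquad x^3=b\,\epsilon xy.$$
We show that $a=b=0$.

Let $A_1$ and $A_2$ be the classes of lines in $\mathbb{CP}^2$ and $\mathbb{CP}^1$. Both have the minimal positive area. So for a generic fibrewise almost complex structure, the spheres of class $A_i$ in the fibres of $E$ form a closed oriented manifold $\mathcal M_i$. Define $\Phi_i:H^*(E)\to H^{*-2}(\mathcal M_i)$ by pulling back to the universal sphere bundle and integrating over its fibres. If a class in $H^2(E)$ vanishes on $A_i$, then its pullback to this bundle comes from $\mathcal M_i$.

The Gromov–Witten invariants of $M$ give
$$\int_{\mathcal M_1}\epsilon\,\Phi_1(x^2)\,\Phi_1(x^2y)=1,\qquad\int_{\mathcal M_2}\epsilon\,\Phi_2(x^2y)=1.$$
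Since $y(A_1)=0$, we have $0=\Phi_1(y^2)=a\epsilon$. The first identity then gives $a=0$. Since $x(A_2)=0$, we have $0=\Phi_2(x^4)=b\,\epsilon\,\Phi_2(x^2y)$. The second identity gives $b=0$.

Consequently $H^*(E)=\mathcal H\oplus\epsilon\mathcal H$, where $\mathcal H\cong H^*(M)$ is the subring generated by $x$ and $y$. The coupling class is $u=x+y\in\mathcal H$.

*Step 2: the determinant.* In $QH(E)$, weight a class $A$ by $T^{u(A)}q^{\epsilon(A)}$. No negative powers of $q$ occur, since the projection to $S^2$ can be made holomorphic. Expand the two commuting operators
$$u*=U_0+qU_1+\cdots,\qquad\epsilon*=V_0+qV_1+\cdots.$$
Write a dot for $T\partial_T$. The divisor axiom gives $V_0=\epsilon\cup$ and $U_1=\dot V_1$. With respect to $\mathcal H\oplus\epsilon\mathcal H$,
$$V_0=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad U_0=\begin{pmatrix}W&0\\D&W\end{pmatrix},\qquad V_1=\begin{pmatrix}Y&S\\ *&*\end{pmatrix}.$$
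The shape of $U_0$ follows from $[U_0,V_0]=0$. The upper right block of $V_1$ is the Seidel operator by definition.

By Step 1, classical multiplication by $u$ preserves $\mathcal H$. Nonconstant fibre curves have positive area. Hence $D$ involves only positive powers of $T$.

The top row of the identity $[U_0,V_1]+[U_1,V_0]=0$ reads
$$\dot S=SD-[W,Y],\qquad[W,S]=0.$$
Therefore
$$T\partial_T\log\det S=\operatorname{tr}(S^{-1}\dot S)=\operatorname{tr}D-\operatorname{tr}[W,S^{-1}Y]=\operatorname{tr}D.$$
The constant term on the left is $\operatorname{val}\det S$, and the constant term on the right is $0$. So $\mu$ vanishes on $\pi_1\mathrm{Ham}(M)$, and it descends to $\mathrm{Ham}(M)$.

### The reduction $\bar\mu$ does not descend

By [B1, §2.2], $\Sigma$ is the blow-up of $\mathbb{CP}^2$ in which a line has area $2$ and the exceptional curve has area $1$. It is toric, with moment polygon
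$$\{s_1,s_2\ge0,\ \ 1\le s_1+s_2\le2\}.$$
The function $G=s_1+s_2$ generates a Hamiltonian loop.

Every toric fibre on which $G\ne3/2$ is displaceable. This is standard for fibres over the boundary of the polygon. At an interior point we may assume $s_2<1$, by symmetry. The horizontal segment through the point then joins the edges $G=1$ and $G=2$, and it is integrally transverse to both. McDuff's method of probes [M3] displaces the fibres over all interior points of this segment except its midpoint.

By [B1], $\bar\mu$ defines a quasi-state $\bar\zeta$ that vanishes on functions with displaceable support. The push-forward of $\bar\zeta$ to the polygon is therefore a probability measure supported on $\{G=3/2\}$. So $\bar\zeta(G)=3/2$, and
$$\bar\mu(\phi_G)=\int_\Sigma\Bigl(G-\frac32\Bigr)\,\omega_\Sigma^2=2\int_1^2\Bigl(s-\frac32\Bigr)s\,ds=\frac16.\qquad∎$$
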